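# A short proof of local energy decay for the Hamiltonian abcd Boussinesq system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kwak, Muñoz, Poblete and Pozo proved that small $H^1\times H^1$ solutions of the Hamiltonian $abcd$ system decay on $|x|\lesssim |t|/\log^2|t|$, under an algebraic condition on the parameters. We give a short, self-contained proof using one virial functional and one elementary commutator lemma. The same proof gives decay in a full cone, for all parameters for which the linear group velocity does not vanish. The speed of the cone tends to the minimal group velocity as the data become small.

## 1. Introduction

We consider real-valued solutions on $\mathbb R_t\times\mathbb R_x$ of

$$
\begin{aligned}
(1-\partial_x^2)\eta_t+\partial_x\big(u+au_{xx}+u\eta\big)&=0,\\
(1-\partial_x^2)u_t+\partial_x\big(\eta+c\eta_{xx}+\tfrac12u^2\big)&=0,
\end{aligned}
\qquad a,c<0. \tag{1}
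$$

This is the $abcd$ system of Bona, Chen and Saut in the Hamiltonian case $b=d>0$, rescaled so that $b=d=1$. Small data in $X=H^1(\mathbb R)\times H^1(\mathbb R)$ give global solutions [1]. The physical derivation imposes further relations on the parameters, which we will not need. We reprove the main theorem of [2].

**Theorem A** (Kwak–Muñoz–Poblete–Pozo). *Let $a,c<0$ satisfy*

$$3(a+c)+2<8ac. \tag{2}$$

*If $(u,\eta)\in C(\mathbb R;X)$ solves (1) and $\|(u,\eta)(0)\|_X$ is sufficiently small, then for every $C_0>0$,*

$$
\lim_{t\to\pm\infty}\|(u,\eta)(t)\|_{(H^1\times H^1)(I(t))}=0,
\qquad I(t)=\Big(-\frac{C_0|t|}{\log^2|t|},\frac{C_0|t|}{\log^2|t|}\Big).
$$

### Previous work

The proof in [2] adds two correctors to a localized momentum, and chooses their coefficients so that a quadratic form in "canonical variables" becomes positive.

The best previous results are due to Kwak and Muñoz [3], who refined this method. They weakened (2), reaching the threshold $a=c<-1/9$ on the diagonal. They also proved decay on intervals of length $O(|t|/\log^2|t|)$ around certain rays $x=vt$, and in exterior regions, which we do not consider.

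Maulén, Muñoz and Poblete [4] treated an uneven bottom, using a single corrector. Kwak and Muñoz [5] treated radial solutions in two dimensions. All these proofs rely on corrected virial functionals and canonical variables.

### What is new

The dispersion relation of (1) and its minimal group velocity are

$$
\omega(k)=\frac{k\sqrt{(1-ak^2)(1-ck^2)}}{1+k^2},\qquad v_*=\inf_{k\in\mathbb R}\omega'(k).
$$

**Theorem 1.** *Let $a,c<0$ and assume $v_*>0$. There are $\varepsilon_0,K>0$, depending only on $a,c$, with the following property. If $(u,\eta)\in C(\mathbb R;X)$ solves (1) and $\varepsilon:=\|(u,\eta)(0)\|_X\le\varepsilon_0$, then*

$$
\lim_{t\to\pm\infty}\int_{|x|\le v|t|}\big(u^2+u_x^2+\eta^2+\eta_x^2\big)(t,x)\,dx=0
\qquad\text{whenever } 0<v<v_*-K\varepsilon .
$$

Theorem 1 contains Theorem A (Section 2) and, to our knowledge, is new. The main contribution is its proof (Section 3), which simplifies the earlier ones in three ways.

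1. **No correctors.** We choose variables in which the momentum is $\int UV$ and the linear system is symmetric. The virial quadratic form is then the multiplier $\frac12\omega'(D)$, and its positivity follows from Plancherel's theorem.
2. **No weighted estimates for nonlocal operators.** With a cutoff in $x/t$, every remainder in the virial identity is $O(t^{-2})$, hence integrable in time. The comparison principle, weighted norm equivalences and weighted trilinear lemmas of [2] are not needed.
3. **No local estimate of the energy flux.** To pass from averaged decay to a limit, it suffices that the flux is bounded in $L^1(\mathbb R)$. This replaces the term-by-term analysis in [2, Sections 6–7].

The plan of localizing first the momentum and then the energy comes from [2, 6]. Fourier multipliers are used to diagonalize (1) in [1]. Positive commutators and cutoffs in $x/t$ are classical in quantum scattering [7, 8, 9], where Lemma 2 below is a standard tool. Our last step is a form of Barbalat's lemma. No result from these papers is used in the proof.

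## 2. Theorem 1 implies Theorem A

Put $s=-(a+c)>0$. Differentiation gives

$$
\omega'(k)=\frac{1+(2s-1)k^2+3ac\,k^4+ac\,k^6}{(1+k^2)^2\sqrt{(1-ak^2)(1-ck^2)}} .\tag{3}
$$

This tends to $\sqrt{ac}>0$ as $|k|\to\infty$, so $v_*>0$ exactly when the numerator is positive everywhere.

By (2), $2<3s+8ac\le 3s+2s^2$, and so $s>\frac12$. All coefficients of the numerator are therefore positive, and $v_*>0$.

Now apply Theorem 1 with $v=v_*/2$ and $\varepsilon<\min\{\varepsilon_0,v_*/(2K)\}$. For every $C_0$ we have $I(t)\subset[-v|t|,v|t|]$ when $|t|$ is large. This proves Theorem A, with a smallness threshold independent of $C_0$. ∎

## 3. Proof of Theorem 1

We write $D=-i\partial_x$ and $\langle f,g\rangle=\int fg\,dx$, and $\|\cdot\|$ is the $L^2$ norm. Constants $C$ depend only on $a,c$. Constants in $O(\cdot)$ may also depend on the cutoff function. For operators, $O(\cdot)$ refers to the operator norm on $L^2$.

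The system is invariant under $(t,x)\mapsto(-t,-x)$, so we only treat $t\to+\infty$. We derive the identities (4) and (10) as if the solution were smooth, and justify them at the end.

### Step 1. The energy

Let $L=1-\partial_x^2$ and

$$
F=L^{-1}(u+au_{xx}+u\eta),\qquad G=L^{-1}(\eta+c\eta_{xx}+\tfrac12u^2),
$$

so that $\eta_t=-F_x$ and $u_t=-G_x$. The energy density

$$e=\tfrac12\big(u^2+\eta^2-au_x^2-c\eta_x^2+u^2\eta\big)$$

satisfies

$$
e_t=u_t\,LF+\eta_t\,LG-(au_xu_t+c\eta_x\eta_t)_x=-j_x,
$$

where $j=FG-F_xG_x-au_xG_x-c\eta_xF_x$. Hence, for $\psi=1$ or a smooth spatial cutoff $\psi(t,x)$,

$$
\frac d{dt}\int\psi e=\int(\psi_te+\psi_xj). \tag{4}
$$

In particular $\int e$ is conserved.

As long as $\|(u,\eta)\|_X\le\frac12$, we have $|\eta|\le\frac12$, so $e$ is pointwise comparable to $u^2+u_x^2+\eta^2+\eta_x^2$. Conservation then gives $\|(u,\eta)\|_X\le C\varepsilon$. For small $\varepsilon_0$, continuity in time shows that both statements hold for all $t$. Since $H^1$ is an algebra, also $\|(F,G)\|_X\le C\varepsilon$. Thus, for all $t$,

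$$
\|(u,\eta)\|_X+\|u\|_{L^\infty}+\|\eta\|_{L^\infty}\le C\varepsilon,
\qquad \|e\|_{L^1}+\|j\|_{L^1}\le C\varepsilon^2. \tag{5}
$$

### Step 2. Symmetric variables

Define

$$
A(k)=\frac1{\sqrt{1+k^2}}\Big(\frac{1-ck^2}{1-ak^2}\Big)^{1/4},\qquad
B(k)=\frac1{\sqrt{1+k^2}}\Big(\frac{1-ak^2}{1-ck^2}\Big)^{1/4}.
$$

These symbols satisfy

$$(1+k^2)AB=1,\qquad k(1-ak^2)A^2=k(1-ck^2)B^2=\omega .$$

Define real functions $U,V$ by $u=A(D)U$ and $\eta=B(D)V$. By (5), $\|U\|+\|V\|\le C\varepsilon$. Applying $A(D)$ to the first equation of (1) and $B(D)$ to the second gives

$$
\begin{aligned}
V_t&=-i\omega(D)U-\partial_xA(D)(u\eta),\\
U_t&=-i\omega(D)V-\tfrac12\partial_xB(D)(u^2).
\end{aligned}\tag{6}
$$

The operators $i\omega(D)$, $\partial_xA(D)$ and $\partial_xB(D)$ preserve real functions and are skew-symmetric.

Call a smooth symbol *admissible* if all its derivatives of order at least one are bounded. The symbols $\omega,A,B,kA,kB$ are products of $1$ or $k$ with powers of factors $1+\gamma k^2$, $\gamma>0$. Their orders at infinity are $1,-1,-1,0,0$, and each differentiation lowers the order by at least one. So all five are admissible, and the last four are bounded.

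### Step 3. The commutator lemma

**Lemma 2.** *If $m$ is admissible and $h'\in C_c^\infty(\mathbb R)$, then for $t\ge1$,*

$$[\,im(D),h(x/t)\,]=t^{-1}h'(x/t)\,m'(D)+O_{m,h}(t^{-2}).$$

*Proof.* Write $h'(y)=\int e^{i\xi y}g(\xi)\,d\xi$ with $g$ a Schwartz function. Then

$$h(y)=h(0)+\int\frac{e^{i\xi y}-1}{i\xi}\,g(\xi)\,d\xi .$$

Since $m(D)e^{i\xi x/t}=e^{i\xi x/t}m(D+\xi/t)$, on Schwartz functions we have

$$
[\,im(D),h(x/t)\,]=\int g(\xi)\,e^{i\xi x/t}\,\frac{m(D+\xi/t)-m(D)}{\xi}\,d\xi .
$$

By Taylor's formula and Plancherel's theorem, the quotient differs from $t^{-1}m'(D)$ by an operator of norm at most $t^{-2}|\xi|\,\|m''\|_{L^\infty}$. Integrating this bound against $|g|$ proves the lemma. ∎

Let $w>v$, to be fixed in Step 4. Choose a real $\chi_0\in C_c^\infty((-w,w))$ equal to $1$ on $[-v,v]$. For $t\ge1$ set

$$
\chi=\chi_0(x/t),\qquad \varphi=\int_0^{x/t}\chi_0(y)^2\,dy .
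$$

Then $\varphi$ is bounded, $\varphi_x=\chi^2/t$ and $\varphi_t=-x\chi^2/t^2$. For admissible $m$, Lemma 2 gives

$$
[m(D),\chi]=O(t^{-1}),\qquad [\,im(D),\varphi\,]=t^{-1}\chi\, m'(D)\,\chi+O(t^{-2}). \tag{7}
$$

In the second formula we moved one factor $\chi$ across $m'(D)$, using the first formula for $m'$.

Put

$$N(t)=\|\chi U\|^2+\|\chi V\|^2 .$$

Applying the first formula in (7) to the bounded symbols $A,kA,B,kB$ yields

$$
\|\chi u\|^2+\|\chi u_x\|^2+\|\chi\eta\|^2+\|\chi\eta_x\|^2\le CN+O(t^{-2}). \tag{8}
$$

For example, $\chi u=A(D)(\chi U)-[A(D),\chi]U$. The constant $C$ in (8) involves only the suprema of the four symbols, so it does not depend on $\chi_0$.

### Step 4. The virial estimate

Consider the bounded function

$$M(t)=\int\varphi\,UV\,dx. \tag{9}$$

We differentiate it using (6). By skew-symmetry,

$$-\langle\varphi U,i\omega(D)U\rangle=\tfrac12\langle[i\omega(D),\varphi]U,U\rangle,$$

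and likewise for $V$. The nonlinear terms contribute

$$\langle\partial_xA(D)(\varphi U),u\eta\rangle+\tfrac12\langle\partial_xB(D)(\varphi V),u^2\rangle .$$

Moving $\varphi$ to the left produces two commutators and the term

$$\int\varphi\,\big(u_xu\eta+\tfrac12\eta_xu^2\big)=-\tfrac12\int\varphi_x\,u^2\eta .$$

Altogether,

$$
\begin{aligned}
M'={}&\tfrac12\langle[i\omega(D),\varphi]U,U\rangle+\tfrac12\langle[i\omega(D),\varphi]V,V\rangle+\int\varphi_t\,UV\\
&+\langle[\partial_xA(D),\varphi]U,u\eta\rangle+\tfrac12\langle[\partial_xB(D),\varphi]V,u^2\rangle-\tfrac12\int\varphi_x\,u^2\eta .
\end{aligned}\tag{10}
$$

Insert (7) with $m=\omega,\,kA,\,kB$, and use (5) for the remainders. This gives

$$
tM'=\tfrac12\langle\omega'(D)\chi U,\chi U\rangle+\tfrac12\langle\omega'(D)\chi V,\chi V\rangle-\int\frac xt\,(\chi U)(\chi V)+R+O(t^{-1}),
$$

where

$$
R=\langle(kA)'(D)\chi U,\ \eta\,\chi u\rangle+\tfrac12\langle(kB)'(D)\chi V,\ u\,\chi u\rangle-\tfrac12\int\eta\,(\chi u)^2 .
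$$

We bound the terms of $tM'$ as follows.

- By Plancherel's theorem, the first two terms sum to at least $\frac12v_*N$.
- Since $|x/t|\le w$ on the support of $\chi$, the third has absolute value at most $\frac12wN$.
- The symbols $(kA)'$ and $(kB)'$ are bounded, so (5) and (8) give
$$|R|\le C\varepsilon\big(N+\|\chi u\|^2\big)\le\tfrac12K\varepsilon N+O(t^{-2}),$$
with $K$ depending only on $a,c$.

Therefore

$$
M'(t)\ge\frac{v_*-w-K\varepsilon}{2t}\,N(t)-O(t^{-2}).
$$

Fix $w$ with $v<w<v_*-K\varepsilon$. Since $M$ is bounded, integration gives

$$\int_1^\infty N(t)\,\frac{dt}t<\infty. \tag{11}$$

### Step 5. Conclusion

Let $H(t)=\int\chi^2e\,dx\ge0$. By (8) and (11),

$$\int_1^\infty H(t)\,\frac{dt}t<\infty. \tag{12}$$

Both $(\chi^2)_t$ and $(\chi^2)_x$ are $O(t^{-1})$ uniformly in $x$, so (4) and (5) give $H'=O(t^{-1})$. Hence $(H^2)'=O(H/t)$ is integrable on $[1,\infty)$, and $H$ has a limit as $t\to\infty$. By (12) the limit is zero. Finally,

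$$\int_{|x|\le vt}\big(u^2+u_x^2+\eta^2+\eta_x^2\big)\,dx\le CH(t)\longrightarrow0 .$$

### Justification of (4) and (10)

Let $\rho_n$ be a standard mollifier in $x$, and put $(u_n,\eta_n)=\rho_n*(u,\eta)$. This pair is $C^1$ in time with values in every Sobolev space $H^r\times H^r$, and converges to $(u,\eta)$ in $X$ locally uniformly in time. It solves (1) with right-hand sides

$$\partial_x\big(u_n\eta_n-\rho_n*(u\eta)\big),\qquad \tfrac12\partial_x\big(u_n^2-\rho_n*(u^2)\big).$$

These tend to $0$ in $L^2$, locally uniformly in time, because $H^1$ is an algebra. The resulting extra terms in $\partial_t(u_n,\eta_n)$ tend to $0$ in $X$, so they contribute $o(1)$ to the derivatives of $\int\psi e$ and $M$. These two functionals, and the right-hand sides of (4) and (10), are continuous in $(t,u,\eta)$ for the topology of $X$. Integrating in time and letting $n\to\infty$ proves both identities.

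This completes the proof of Theorem 1. ∎

## 4. Complements

Nothing in this section is needed for Theorem A or Theorem 1.

**The parameter range.** By (3), $v_*>0$ whenever $a+c\le-\frac12$. It also holds whenever $ac>\frac1{81}$. Indeed, then $s\ge2\sqrt{ac}>\frac29$, and for $k\ne0$ the numerator in (3) exceeds

$$1-\tfrac59k^2+\tfrac1{27}k^4+\tfrac1{81}k^6=\tfrac1{81}(k^2-3)^2(k^2+9)\ge0 .$$

The parameters added to (2) in [3, Definition 2.3] satisfy one of

$$45ac>1+\mu,\qquad 18ac>s,\qquad 27ac+6\mu>1,$$

where $\mu=\min(|a|,|c|)\le\sqrt{ac}$. Each of these implies $ac>\frac1{81}$. So the range $v_*>0$ contains the refined range of [3]. The inclusion is strict, as $(a,c)=(-\frac1{100},-\frac12)$ shows. We make no claim when the group velocity vanishes somewhere.

**The symmetric case.** If $a=c\in(-1,0)$, then

$$\omega'(k)=|a|+(1-|a|)\frac{1-k^2}{(1+k^2)^2},\qquad v_*=\omega'(\sqrt3)=\frac{9|a|-1}8 .$$

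In terms of the unscaled parameter $b$ we have $|a|=1-\frac1{6b}$, so $v_*=1-\frac3{16b}$. Inside the cone $|x|<v_*t$, [3, Theorem 2.1] gives decay near the rays $x=vt$ with $v=0$ or $|v|<1-\frac2{9b}$, and leaves the rest open. Theorem 1 covers every strictly smaller cone, for sufficiently small data.

**The integrated estimate with a fixed weight.** A remark in [2] also records that, for every $c_0>0$,

$$
\int_2^\infty\!\!\int e^{-c_0|x|}\big(u^2+u_x^2+\eta^2+\eta_x^2\big)\,dx\,dt\le C(c_0)\,\varepsilon^2. \tag{13}
$$

This too follows from (10) when $v_*>0$ and $\varepsilon$ is small. In (9) take the time-independent weight $\varphi=\tanh(x/\lambda)$, and put $\chi=\operatorname{sech}(x/\lambda)$.

Our five symbols extend holomorphically to a strip around $\mathbb R$, with the same bounds. For large $\lambda$, shifting the contour gives, on $C_c^\infty$,

$$e^{\mp x/\lambda}m(D)e^{\pm x/\lambda}=m(D\mp i/\lambda)=:m_\pm .$$

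Expanding $\sinh$ and $\cosh$ in exponentials gives the exact identities (compare Kato [10])

$$
\chi\,m(D)=\tfrac12\sum_\pm(1\pm\varphi)\,m_\pm\,\chi,
\qquad
[\,im(D),\varphi\,]=\chi\,\tfrac i2(m_+-m_-)\,\chi .
$$

The first gives (8) with no remainder. In the second, Taylor's formula gives $\frac i2(m_+-m_-)=\lambda^{-1}m'(D)+O(\lambda^{-2})$. Since now $\varphi_t=0$, the estimates of Step 4 yield

$$\lambda M'\ge\big(\tfrac12v_*-C\varepsilon-C\lambda^{-1}\big)N\ge\tfrac14v_*N$$

for small $\varepsilon$ and large $\lambda$. Take also $\lambda\ge2/c_0$, so that $\chi^2\ge e^{-c_0|x|}$. Integrating in time and using $|M|\le C\varepsilon^2$ proves (13).

## References

1. J. L. Bona, M. Chen, J.-C. Saut, *Boussinesq equations and other systems for small-amplitude long waves in nonlinear dispersive media. II. The nonlinear theory*, Nonlinearity 17 (2004), 925–952.
2. C. Kwak, C. Muñoz, F. Poblete, J. C. Pozo, *The scattering problem for Hamiltonian ABCD Boussinesq systems in the energy space*, J. Math. Pures Appl. (9) 127 (2019), 121–159; arXiv:1712.09256.
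3. C. Kwak, C. Muñoz, *Asymptotic dynamics for the small data weakly dispersive one-dimensional Hamiltonian ABCD system*, Trans. Amer. Math. Soc. 373 (2020), 1043–1107; arXiv:1902.00454.
4. C. Maulén, C. Muñoz, F. Poblete, *Decay of small energy solutions in the ABCD Boussinesq model under the influence of an uneven bottom*, arXiv:2507.06487 (2025).
5. C. Kwak, C. Muñoz, *Local energy decay for small radial solutions of the two-dimensional Hamiltonian abcd Boussinesq system*, arXiv:2611.23995 (2026).
6. M. Kowalczyk, Y. Martel, C. Muñoz, *Nonexistence of small, odd breathers for a class of nonlinear wave equations*, Lett. Math. Phys. 107 (2017), 921–931.
7. E. Mourre, *Absence of singular continuous spectrum for certain self-adjoint operators*, Comm. Math. Phys. 78 (1981), 391–408.
8. I. M. Sigal, A. Soffer, *The N-particle scattering problem: asymptotic completeness for short-range systems*, Ann. of Math. 126 (1987), 35–108.
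9. G. M. Graf, *Asymptotic completeness for N-body short-range quantum systems: a new proof*, Comm. Math. Phys. 132 (1990), 73–101.
10. T. Kato, *Positive commutators $i[f(P),g(Q)]$*, J. Funct. Anal. 96 (1991), 117–129.
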